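\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,slashed}
\begin{document}
\title{Single top production at $ep$ colliders in the littlest Higgs model with T-parity: the complete one-loop amplitude and the divergence of the $tqZ$ vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the complete one-loop amplitude of order $1/f^2$ for $eq\to et$ ($q=u,c$) in the littlest Higgs model with T-parity. Its $tqZ$ vertex is ultraviolet divergent. We determine the divergence, show that completing the mirror multiplet increases it, and construct the counterterm. A custodial selection rule explains why down-type quarks have no such divergence. The cross section obeys a lower bound that holds for every value of the counterterm. At a reference point, with the customary subtraction, the cross section is more than $10^3$ times the photon dipole contribution, the only one included before. That contribution is below $0.021$ fb at $\sqrt s=1$ TeV and $f\geq500$ GeV, for all mirror masses and mixings.
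\end{abstract}
\newpage

\noindent{\bf I. Introduction}

In the standard model (SM), neutral transitions between the top quark and a light quark $q=u,c$ first occur at one loop, where the GIM mechanism keeps them far below experimental reach [1]. They are therefore a clean test of new sources of flavor violation. An $ep$ collider can look for them in the process $eq\to et$, which is sensitive to anomalous gauge vertices [2] and to contact interactions [3].

The littlest Higgs model with T-parity (LHT model) [4] contains such a source. Its global $SU(5)$ symmetry breaks to $SO(5)$ at a scale $f$. The T-odd gauge bosons $W_H$, $Z_H$, $A_H$ couple the SM quarks to heavy mirror quarks through new mixing matrices [5]. Yue, Wen, Liu and Liu [6] studied $ep\to et+X$ in this model. They kept only the photon dipole, regarded $Z$ exchange as negligible, and reported up to $0.14$ fb at $\sqrt s=1$ TeV and $f=500$ GeV. We know of no later calculation of this process.

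The related top decays have been evaluated numerically [7,8,9], and they reveal an obstacle to a full calculation. Han, Wang and Yang [8] found that the $tcZ$ vertex is ultraviolet divergent. A similar divergence for down-type quarks and charged leptons had been removed by a previously missed $Z$ coupling of the mirror fermions [10,11], but Ref.~[8] checked that this coupling does not cure the top vertex. In flavor changing Higgs decays a divergence cancels when the partner doublet of the mirror multiplet is restored [12], so one might expect the same here.

We show that this does not happen. The divergence is a sum of terms of one sign, multiplied by a custodial charge that vanishes for down-type quarks and equals one for up-type quarks. We then derive the whole amplitude, including the $Z$ vertex, the off-shell penguins and the boxes, and use it to bound the cross section. The Feynman rules are those of Refs.~[10,13]. The custodial mechanism is the one introduced for $Zb\bar b$ by Agashe, Contino, Da Rold and Pomarol [14]. Divergent fermion operators in the model without T-parity were studied in Ref.~[15].

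Section II contains the derivations and a numerical example. Section III states what they imply and what remains open.

\bigskip
\noindent{\bf II. Analytical and numerical results}

We use $D_\mu=\partial_\mu-igT^aW^a_\mu-ig'YB_\mu$, $g_Z=g/c_W$ and $v=2M_W/g$. The $Z$ charges of the electron are $g_L=-\frac12+s_W^2$ and $g_R=s_W^2$. Among the SM Yukawa couplings we keep only that of the top quark. Unless stated otherwise, the field content is the minimal one of Refs.~[6,8,10], in which only the mirror doublet of each right-handed $SO(5)$ multiplet is retained. We work at one loop and at order $1/f^2$, as is appropriate below the T-odd thresholds.

\medskip
\noindent{\it The cross section.}
At this order the process is described by
\begin{align}
{\cal L}={}&g_Z\,g_{tq}\,\bar t\slashed ZP_Lq
+C_\Box\,(\bar t\gamma^\mu P_Lq)(\bar e\gamma_\mu P_Le)\nonumber\\
&+\sum_{X=W^3,B}g_X\Big[\rho_X\,\bar t\gamma^\mu P_Lq\,\partial^\nu X_{\mu\nu}
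+\frac{m_t}{2}\,d_X\,\bar t\sigma^{\mu\nu}P_Lq\,X_{\mu\nu}\Big]+{\rm h.c.},
\label{Leff}
\end{align}
where $g_X=g,g'$.

To see that the list is complete, note that flavor changes only along a mirror quark line. Every loop therefore consists of T-odd fields and can be expanded in local $SU(2)\times U(1)$ invariant operators. The top Yukawa interaction contains a single right-handed field $u_R$, which is T-even and so is always external.

Operators of dimension four, and those of the form $\bar u_RH^3q$, change only the kinetic matrix of the doublets and the flavor direction to which $u_R$ couples. A linear redefinition of left-handed fields of equal charges removes them. In particular, the mixing of $t$ with its T-even partner causes no flavor change. Operators containing $\slashed Dq$ vanish by the equation of motion of the light quark. These include $\bar t_L\slashed D^3q$, which would otherwise give a top Yukawa term in $g_{tq}$. The equation of motion of $t_L$ brings the remaining operators to the form (\ref{Leff}). Boxes with $t_R$ start at dimension eight, and $e_R$ has no T-odd coupling.

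Define $\rho_\gamma=\rho_W+\rho_B$ and $\rho_Z=c_W^2\rho_W-s_W^2\rho_B$, and likewise $d_\gamma$ and $d_Z$. Let $k=p_t-p_q$ and $Q^2=-k^2$. For electron chirality $h=L,R$ the amplitude is
\begin{gather}
{\cal M}_h=(\bar e\gamma_\mu P_he)\;\bar t\,\big[V_h\gamma^\mu+T_h\,m_t\,i\sigma^{\mu\nu}k_\nu\big]P_Lq,
\label{amp}\\
V_h=c_h-\frac{g_Z^2g_hG}{Q^2+M_Z^2},\qquad
T_h=\frac{e^2d_\gamma}{Q^2}-\frac{g_Z^2g_hd_Z}{Q^2+M_Z^2},\nonumber\\
G=g_{tq}+M_Z^2\rho_Z,\qquad
c_L=C_\Box-\tfrac12(g^2\rho_W+g'^2\rho_B),\qquad c_R=-g'^2\rho_B .\nonumber
\end{gather}
By the Gordon identity and conservation of the electron current, the square bracket may be replaced by $(V_h+m_t^2T_h)\gamma^\mu-2m_tT_hp_q^\mu$. Put $w=\hat s-m_t^2$, $\hat u=Q^2-w$, $n_L=\hat s$ and $n_R=\hat u$. Summing over the top spin gives
\[
\tfrac14|{\cal M}_h|^2=n_h(n_h-m_t^2)|V_h|^2+2m_t^2Q^2n_h{\rm Re}(V_hT_h^*)
+m_t^2Q^2(m_t^2n_h-\hat s\hat u)|T_h|^2 .
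\]
After completing squares, the unpolarized cross section on $0<Q^2<w$ is
\begin{align}
16\pi\hat s^2w\,\frac{d\hat\sigma}{dQ^2}={}&
\hat s\,|wV_L+m_t^2Q^2T_L|^2+\hat s\,(w-Q^2)^2|V_R|^2\nonumber\\
&+m_t^2Q^2(w-Q^2)\big[\hat s^2|T_L|^2+|V_R-wT_R|^2\big].
\label{dsig}
\end{align}

The part without dipoles integrates to
\begin{equation}
\hat\sigma_V=\frac1{16\pi\hat s^2}\sum_h\big[A_0^h|c_h|^2-2A_1^h{\rm Re}(c_hb_h^*)+A_2^h|b_h|^2\big],
\label{sigV}
\end{equation}
where $b_h=g_Z^2g_hG$ and, with $\ell=\ln(1+w/M_Z^2)$,
\begin{align*}
A_0^L&=\hat sw^2,& A_0^R&=w^2(w/3+m_t^2/2),\\
A_1^L&=\hat sw\ell,& A_1^R&=(w+M_Z^2)(\hat s+M_Z^2)\ell-w(\hat s+w/2+M_Z^2),\\
A_2^L&=\frac{\hat sw^2}{M_Z^2(w+M_Z^2)},& A_2^R&=w(2+\hat s/M_Z^2)-(\hat s+w+2M_Z^2)\ell .
\end{align*}

Only the $|d_\gamma|^2$ term of Eq.~(\ref{dsig}) is singular at $Q^2=0$. It agrees with the massless electron limit of Eq.~(3) of Ref.~[2]. Integrating that formula from $Q^2_{\rm min}=m_e^2m_t^4/(\hat sw)$, with $\tau=m_t^2/\hat s$, gives
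\begin{equation}
\hat\sigma_\gamma=\pi\alpha^2m_t^2|d_\gamma|^2
\Big[(2-2\tau+\tau^2)\ln\frac{m_t^2(1-\tau)^2}{m_e^2\tau^3}-(4-\tau)(1-\tau)\Big].
\label{sigg}
\end{equation}
This is the contribution considered in Ref.~[6]. The $ep$ cross section is
\begin{equation}
\sigma(s)=\sum_{q=u,c}\int_{m_t^2/s}^1dx\,f_q(x)\,\hat\sigma(xs).
\label{had}
\end{equation}
We shall use only that $f_q\geq0$ and that the momentum fractions $\langle x\rangle_q=\int_0^1xf_q\,dx$ are less than one.

\medskip
\noindent{\it Penguins and boxes.}
Let $m_i=\sqrt2\kappa_if$ and $m_{\ell n}$ be the mirror quark and mirror lepton masses, and set
\[
z_i=\frac{m_i^2}{g^2f^2},\qquad y_n=\frac{m_{\ell n}^2}{g^2f^2},\qquad
r=\frac{g'^2}{5g^2},\qquad \lambda_i=(V_{Hu})^*_{it}(V_{Hu})_{iq}.
\]
Since $\sum_i\lambda_i=0$, terms independent of $m_i$ drop out. A heavy vector ${\cal V}$ of mass $M$ and its Goldstone boson $\omega$ couple a massless quark to a mirror quark $\psi$ of mass $m$ through
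\begin{equation}
a\,\bar q\slashed{\cal V}P_L\psi-i\frac{am}{M}\,\omega\,\bar qP_R\psi+{\rm h.c.},
\label{vert}
\end{equation}
times a mixing matrix element. The phase of $\omega$ is such that its kinetic term is $|D_\mu\omega-M{\cal V}_\mu|^2$ in the charged case. For an external up-type quark the three channels are as follows.
\begin{center}
\begin{tabular}{ccccc}
\hline
${\cal V}$&$\psi$&$a$&$m^2/M^2$&$f^2a^2/M^2$\\ \hline
$W_H$&$d_H$&$g/\sqrt2$&$z$&$1/2$\\
$Z_H$&$u_H$&$g/2$&$z$&$1/4$\\
$A_H$&$u_H$&$g'/10$&$z/r$&$1/20$\\ \hline
\end{tabular}
\end{center}
For the electron the $Z_H$ coupling has the opposite sign. We use the 't~Hooft--Feynman gauge, with SM covariant derivatives in the gauge fixing term.

The coefficients $\rho_X$ and $d_X$ are needed only at $v=0$. Each channel is then a copy of the SM loop for $b\to s$ in an external abelian field. It is linear in the charges $e_f$ and $e_b$ of the virtual fermion and of the emitted boson, and contributes
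\begin{equation}
\rho_X=\frac{a^2}{16\pi^2M^2}\sum_i\lambda_i(e_fE+e_bF),\qquad
d_X=\frac{a^2}{16\pi^2M^2}\sum_i\lambda_i(e_fE'+e_bF').
\end{equation}
The known SM gluon and photon penguins [16] have $(e_f,e_b)=(1,0)$ and $(\frac23,-1)$. They give $E=E_0$, $F=\frac23E_0-D_0$, and the same relations for the primed functions:
\begin{align*}
E&=\frac{z(z^2+11z-18)}{12(z-1)^3}-\frac{9z^2-16z+4}{6(z-1)^4}\ln z,\\
F&=\frac{z(7z^2-z-12)}{12(z-1)^3}+\frac{z^2(z^2-10z+12)}{6(z-1)^4}\ln z,\\
E'&=\frac{z(z^2-5z-2)}{4(z-1)^3}+\frac{3z^2\ln z}{2(z-1)^4},\\
F'&=-\frac{z(2z^2+5z-1)}{4(z-1)^3}+\frac{3z^3\ln z}{2(z-1)^4}.
\end{align*}
These functions apply in our gauge. Making the SM gauge fixing covariant under electromagnetism changes neither the boxes nor the $Z$ penguin, so it cannot change the photon penguin.

For $X=W^3$ the charges are $(-\frac12,1)$ in the $W_H$ channel and $(\frac12,0)$ in the others. For $X=B$ they are always $(\frac16,0)$. Hence
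\begin{align}
\rho_W&=\frac1{16\pi^2f^2}\sum_i\lambda_i\Big[\frac12F(z_i)-\frac18E(z_i)+\frac1{40}E(z_i/r)\Big],\nonumber\\
\rho_B&=\frac1{16\pi^2f^2}\sum_i\lambda_i\Big[\frac18E(z_i)+\frac1{120}E(z_i/r)\Big],
\label{rho}
\end{align}
and $d_W$, $d_B$ follow from the replacement $E,F\to E',F'$.

The boxes are expressed through the elementary integrals
\[
I_j(r_1,r_2)=\int_0^\infty\frac{x^j\,dx}{(x+z)(x+y)(x+r_1)(x+r_2)} .
\]
Between left-handed spinors, $\gamma^\alpha\gamma^\beta\gamma^\mu\otimes\gamma_\alpha\gamma_\beta\gamma_\mu=16\,\gamma^\mu\otimes\gamma_\mu$, and the factor is $4$ if one chain is reversed. In units of the product of couplings divided by $16\pi^2g^2f^2$, two vectors therefore give $4I_2$ in the ladder diagram and $-I_2$ in the crossed diagram.

For $W_H$ only the ladder exists. With the Goldstone vertices (\ref{vert}) it gives $(4+zy/4)I_2+2zyI_1$. For neutral bosons the Goldstone terms cancel between the two diagrams, leaving $3I_2$. The sum is
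\begin{gather}
C_\Box=\frac{g^2}{256\pi^2f^2}\sum_{i,n}\lambda_i\,|(V_{H\ell})_{ne}|^2\,{\cal B}(z_i,y_n),
\label{box}\\
{\cal B}=(19+zy)I_2(1,1)+8zy\,I_1(1,1)-\frac{6r}5I_2(1,r)+\frac{3r^2}{25}I_2(r,r),\nonumber
\end{gather}
where $V_{H\ell}$ is the mirror lepton mixing matrix.

\medskip
\noindent{\it The $tqZ$ vertex.}
Write $\xi=e^{i\Pi/f}$ with $\Pi=\pi^aX^a$ and ${\rm tr}\,X^aX^b=\delta^{ab}$. Up to phases, the full right-handed multiplet is $\Psi_R=(\tilde x,\tilde u,\chi,d_H,u_H)_R$. It contains a partner doublet, a singlet and the mirror doublet. The diagonal generators of $SU(2)_L\times SU(2)_R\subset SO(5)$ are
\[
T^3_L=\tfrac12{\rm diag}(1,-1,0,-1,1),\qquad T^3_R=\tfrac12{\rm diag}(1,1,0,-1,-1).
\]
The custodial charge that we need is $K=T^3_L-T^3_R={\rm diag}(0,-1,0,0,1)$.

The Higgs background $\xi_v$, given in Eq.~(3) of Ref.~[10], is a rotation by an angle $\theta$ with $\sin^2\theta=v^2/(2f^2)$. It commutes with $T^3_L+T^3_R$ and satisfies $\frac12(\xi_v^\dagger K\xi_v+\xi_vK\xi_v^\dagger)=K\cos\theta$. The fields that couple through the $SO(5)$ connection, namely $\Psi_R$ and the Goldstone bosons, therefore have the $Z$ charge
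\begin{equation}
T^3_L-Q_{\rm em}s_W^2+\delta\,K,\qquad
\delta=\frac{\cos\theta-1}2=-\frac{v^2}{8f^2}+O(v^4/f^4).
\label{charge}
\end{equation}
This agrees with the diagonal couplings in Tables 2 and 3 of Ref.~[13].

To find $g_{tq}$ we may take $Z_\mu$ constant and $m_t=0$. Vertices that violate $T^3_L$ are of order $v^2/f^2$. They must occur twice in a loop between two up-type quarks and can be dropped. The coupling to $T^3_L-Q_{\rm em}s_W^2$ is then a pure gauge, and its effect cancels against the wave function renormalization. With $\zeta_\mu=g_Z\delta\,Z_\mu$, what remains is one insertion of
\begin{equation}
\bar u_H\slashed\zeta P_Ru_H+\big[i\zeta^\mu\omega^-(\partial_\mu\omega^+-2M_{W_H}W^+_{H\mu})+{\rm h.c.}\big].
\end{equation}
The factor $2$ appears because the $Z\omega W_H$ vertex of the sigma model is proportional to $c_W^2+2\delta$, while the $Z\omega\omega$ vertex is proportional to $c_W^2+\delta$ (Table 3 of Ref.~[13]).

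In $D=4-2\epsilon$ dimensions let $\int_l=-16\pi^2i\mu^{2\epsilon}\int d^Dl/(2\pi)^D$, $P_m=l^2-m^2$ and $P_M=l^2-M^2$. For a channel with $z=m^2/M^2$ define
\[
L=\frac1\epsilon-\gamma_E+\ln\frac{4\pi\mu^2}{m^2},\qquad
p(z)=\frac{z-1-\ln z}{(z-1)^2},\qquad \tilde p=1-zp .
\]
The four types of diagram, in units of $(a^2z/32\pi^2)\,\bar t\slashed\zeta P_Lq$, are
\begin{align*}
&\text{$u_H$ insertion, $\omega$ exchange:}&
\frac{2(D-2)}D\int_l\frac{l^2}{P_m^2P_M}&=L-\tfrac12-p,\\
&\text{$u_H$ insertion, ${\cal V}$ exchange:}&
-4M^2\int_l\frac1{P_m^2P_M}&=4p,\\
&\text{$\omega\omega$ insertion:}&
\frac4D\int_l\frac{l^2}{P_mP_M^2}&=L+\ln z+\tfrac12-z\tilde p,\\
&\text{both $\omega W_H$ insertions:}&
-8M^2\int_l\frac1{P_mP_M^2}&=8\tilde p .
\end{align*}
The first two add to $\Gamma_f=L-\frac12+3p$. The last two add to $\Gamma_b=\Gamma_f+2H_W$, where
\[
H_W(z)=\frac{z-6}{z-1}+\frac{3z+2}{(z-1)^2}\ln z .
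\]
An up-type quark receives $\Gamma_b$ from the $W_H$ channel and $\Gamma_f$ from the two neutral channels. With the weights $\frac12$, $\frac14$, $\frac1{20}$ we obtain
\begin{equation}
g_{tq}=-\frac{v^2}{256\pi^2f^4}\sum_i\lambda_im_i^2
\Big[\frac45\Big(L_i-\frac12\Big)+H_W(z_i)+\frac94\,p(z_i)+\frac3{20}\,p(z_i/r)\Big].
\label{gtq}
\end{equation}

The same integrals can be tested against published results. A down-type quark turns into $u_H$ by emitting a boson of the opposite charge, so it receives $\frac12(\Gamma_f-\Gamma_b)=-H_W$. This is the finite function of Ref.~[11]. By isospin, the box for a down-type quark and a neutrino is again ${\cal B}$, so that amplitude is proportional to $2zH_W-{\cal B}$. This combination equals the square bracket in Eq.~(20) of Ref.~[10] plus $7/(y-1)+y^2(y-8)\ln y/(y-1)^2$, which is independent of $z$ and drops out.

\medskip
\noindent{\it The divergence and its counterterm.}
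We now allow the other members of $\Psi_R$ to propagate. The first and third integrals above show that a Yukawa vertex of strength $Y$ contributes the pole
\[
\frac{|Y|^2}{32\pi^2\epsilon}\,\delta\,(K_f+K_b),
\]
whatever the masses of the virtual fermion and boson. At $v=0$ the mirror Yukawa interaction conserves $K$. Thus $K_f+K_b$ always equals the charge $K_q$ of the external quark, which is $0$ for down-type and $1$ for up-type quarks.

An up-type quark couples to the $j$th component of $\Psi_R$ through $(m/f)\Pi_{5j}$. From the Goldstone matrix, Eq.~(14) of Ref.~[17],
\[
\sum_a|X^a_{5j}|^2=\frac12,\ 1,\ \frac12,\ \frac12,\ \frac3{10}\qquad(j=1,\dots,5).
\]
Summing over the components that are present, the flavor changing pole is
\begin{equation}
g^{\rm div}=-\frac{{\cal N}K_q}{\epsilon}\,\frac{v^2}{256\pi^2f^4}\sum_i\lambda_im_i^2,\qquad
{\cal N}=\begin{cases}4/5&\text{mirror doublet only,}\\
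23/10&\text{both doublets,}\\
14/5&\text{complete multiplet.}\end{cases}
\label{div}
\end{equation}
The down-type vertex is thus finite channel by channel, whereas every channel adds to the up-type pole with the same sign. In the last line the singlet is T-even, as gauge invariance requires [17]. Such a singlet also mixes with $u_L$ at tree level. That separate effect is proportional to $1/M_\chi^2$ and is not part of the irreducible vertex (\ref{div}).

For the complete multiplet there is a second derivation, which is exact in $v/f$ and exhibits the counterterm. The Yukawa interaction is [17]
\[
-\kappa f\,(\bar\Psi_2\xi+\bar\Psi_1\Sigma_0\xi^\dagger)\Psi_R+{\rm h.c.},
\]
where $\Psi_{1,2}$ contain the left-handed doublets and $\Sigma_0$ is the $SO(5)$ invariant vacuum matrix. Both $\xi^\dagger\Psi_2$ and $\xi\Sigma_0\Psi_1$ are $SO(5)$ vectors. A Goldstone fluctuation $\pi$ about any background multiplies them by $e^{-i\pi/f}$ and $e^{i\pi/f}$, respectively. The vertex linear in $\pi$ is therefore
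\[
-i\sqrt2\,\bar{\cal Q}\,\kappa\,\pi\,\Psi_R+{\rm h.c.},\qquad
{\cal Q}=\frac1{\sqrt2}(\xi^\dagger\Psi_2-\xi\Sigma_0\Psi_1).
\]

Both $\pi$ and $\Psi_R$ propagate with the $SO(5)$ covariant derivative $\nabla$. Mass and curvature insertions on their lines lower the degree of divergence by two and give finite terms. Loops containing a vector have only flavor independent poles in our gauge. Since $X^aX^a=14/5$, the flavor changing divergence is the covariant form of the Yukawa self-energy,
\begin{equation}
{\cal L}_{\rm div}=\frac{14}5\,\frac1{16\pi^2\epsilon}\;\bar{\cal Q}\,\kappa\kappa^\dagger\,i\slashed\nabla{\cal Q}.
\label{ct}
\end{equation}
This operator is gauge invariant. It is also T-even, because T-parity exchanges the two terms of ${\cal Q}$ up to a common $SO(5)$ rotation.

In the Higgs background, ${\cal Q}$ is $\frac12(\xi_v+\xi_v^\dagger)$ acting on the SM doublet. For $d_L$ the operator $\bar{\cal Q}i\slashed\nabla{\cal Q}$ is just the SM kinetic term. For $u_L$, the second and fifth components of ${\cal Q}$ are $\frac12(\cos\theta\mp1)u_L$. The kinetic term then has coefficient $\frac12(1+\cos^2\theta)$, while by Eq.~(\ref{charge}) the isospin part of the $Z$ coupling is $\frac12\cos^2\theta$. After the field is rescaled there remains
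\[
\tfrac12\cos^2\theta-\tfrac14(1+\cos^2\theta)=-\tfrac14\sin^2\theta=-\frac{v^2}{8f^2}.
\]
This proves the last line of Eq.~(\ref{div}) to all orders in $v/f$.

An operator of the form (\ref{ct}) must therefore be added to the Lagrangian. In Eq.~(\ref{gtq}) we accordingly set $L_i=\ln(\mu^2/m_i^2)$ and add a renormalized constant $\hat g_{tq}(\mu)$. The customary prescription [8] corresponds to $\hat g_{tq}(4\pi f)=0$. Eqs.~(\ref{amp}), (\ref{rho}), (\ref{box}) and (\ref{gtq}) then give the complete amplitude.

\medskip
\noindent{\it A lower bound independent of the counterterm.}
All four terms of Eq.~(\ref{dsig}) are nonnegative, so we may keep only the first. Using $e^2d_\gamma-g_Z^2g_Ld_Z=\frac12(g^2d_W+g'^2d_B)$, we have
\[
V_L+\frac{m_t^2Q^2}{w}T_L=\tilde c+\frac{\beta}{Q^2+M_Z^2},\qquad
\tilde c=c_L+\frac{m_t^2}{2w}(g^2d_W+g'^2d_B).
\]
Here $\beta$ does not depend on $Q^2$, and the counterterm enters only through $\beta$. The integral of the squared modulus over $Q^2$ is
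\[
w|\tilde c|^2+2\ell\,{\rm Re}(\tilde c\beta^*)+\frac{w\,|\beta|^2}{M_Z^2(w+M_Z^2)} .
\]
Minimizing over complex $\beta$ gives, for every value of $\hat g_{tq}$,
\begin{equation}
\hat\sigma\geq\frac{w^2|\tilde c|^2}{16\pi\hat s}
\Big[1-\frac{M_Z^2(w+M_Z^2)}{w^2}\ln^2\Big(1+\frac w{M_Z^2}\Big)\Big].
\label{floor}
\end{equation}
The bracket is positive by the Cauchy--Schwarz inequality and tends to one for $w\gg M_Z^2$. The coefficient $\tilde c$ is finite and is fixed by $f$ and the mirror masses and mixings. Since $f_q\geq0$, the bound carries over to Eq.~(\ref{had}) on any range of $\hat s$ in which the expansion holds.

\medskip
\noindent{\it Upper bounds.}
From Eq.~(\ref{rho}),
\[
d_\gamma=\frac1{16\pi^2f^2}\sum_i\lambda_iR(z_i),\qquad R(z)=\frac12F'(z)+\frac1{30}E'(z/r).
\]
Partial fractions give the representations
\[
E'=\frac32\int_0^\infty\frac z{x+z}\,\frac{x\,dx}{(1+x)^4},\qquad
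F'=-\frac32\int_0^\infty\frac z{x+z}\,\frac{x^2\,dx}{(1+x)^4}.
\]
Hence $0\leq E'\leq\frac14$ and $-\frac12\leq F'\leq0$, so $R$ lies in an interval of length $31/120$. Subtract the midpoint of this interval from the Hermitian matrix $V_{Hu}^\dagger\,{\rm diag}(R(z_i))\,V_{Hu}$. Its off-diagonal entries are unchanged, and its norm is now at most $31/240$. Applying this to the top row gives
\begin{equation}
\Big(\sum_{q=u,c}|d_\gamma|^2\Big)^{1/2}\leq\frac{31}{240}\,\frac1{16\pi^2f^2}.
\end{equation}
The constant is nearly optimal: maximal mixing of a very light and a very heavy mirror quark gives $29/240$.

Let $\ell_e=\ln(m_t^2/m_e^2)\simeq25.5$. Eq.~(\ref{sigg}) implies
\[
\hat\sigma_\gamma\leq\pi\alpha^2|d_\gamma|^2\,\hat s\;\tau(2-2\tau+\tau^2)(\ell_e-3\ln\tau).
\]
On $0<\tau\leq1$ the logarithmic derivative of this function of $\tau$ with respect to $\ln\tau$ is at least $\frac13-3/\ell_e>0$. The function is therefore at most its value $\ell_e$ at $\tau=1$. Inserting this in Eq.~(\ref{had}), with $\alpha\leq1/128$, we find
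\begin{equation}
\sigma_\gamma(s)<0.021\ {\rm fb}\times\frac{s}{1\ {\rm TeV}^2}
\Big(\frac{500\ {\rm GeV}}f\Big)^4\max_q\langle x\rangle_q
\label{gbound}
\end{equation}
for all mirror masses and mixing matrices.

The part without dipoles can be bounded in the same way. We have $A_j^R\leq A_j^L$, $A_0^L\leq\hat s^3$ and $A_2^L\leq\hat s^3/(4m_t^2M_Z^2)$, so the triangle inequality gives
\begin{equation}
\sigma_V(s)\leq\frac s{16\pi}\sum_q\langle x\rangle_q
\Big[\sqrt{|c_L|^2+|c_R|^2}+\frac{g_Z^2\sqrt{g_L^2+g_R^2}}{2m_tM_Z}\,|G|\Big]^2 .
\label{vbound}
\end{equation}

\medskip
\noindent{\it A numerical example.}
We evaluate the closed formulas for $v=246$ GeV, $g=0.65$, $s_W^2=0.23$ and $m_t=172.5$ GeV. We take $m_1=m_2=m_{\ell n}=2f$, $m_3=6f$ and $\hat g_{tq}(4\pi f)=0$. For $f=500$ GeV these mirror quark masses are a reference point of Ref.~[6].

Every coupling is now $\lambda_3$ times the difference of a loop function between $z_3=85.2$ and $z_1=9.47$. At these two arguments the bracket in Eq.~(\ref{gtq}) is $1.91$ and $4.10$, and the difference of ${\cal B}$ is $15.8$. In units of $\lambda_3/(16\pi^2f^2)$,
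\[
G=-3.25\,v^2,\quad c_L=0.367,\quad c_R=0.001,\quad d_\gamma=-0.064,\quad d_Z=-0.053 .
\]
For $f=1$ TeV and $|\lambda_3|=\frac12$ the partonic cross sections, in fb, are as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
$\sqrt{\hat s}$&photon dipole (\ref{sigg})&$\hat\sigma_V$ (\ref{sigV})&lower bound (\ref{floor})\\ \hline
300 GeV&$3.4\times10^{-6}$&$5.2\times10^{-3}$&$1.2\times10^{-4}$\\
500 GeV&$4.7\times10^{-6}$&$8.1\times10^{-3}$&$1.1\times10^{-3}$\\ \hline
\end{tabular}
\end{center}
The full cross section differs from $\hat\sigma_V$ by less than one percent, and it is about $1500$ and $1700$ times the photon dipole term. No choice of the counterterm can bring these ratios below about $36$ and $240$. At fixed ratios of the mirror masses to $f$, all entries scale as $|\lambda_3|^2/f^4$, so the comparison holds for any mixing matrix with $\lambda_3\neq0$. For one initial flavor at this point, Eq.~(\ref{vbound}) gives $\sigma_V<0.20\ {\rm fb}\times\langle x\rangle_q\,s/{\rm TeV}^2$.

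\bigskip
\noindent{\bf III. Conclusion and discussion}

We have derived the complete one-loop amplitude for $eq\to et$ in the LHT model at order $1/f^2$. The photon dipole saturates as the mirror masses grow, while the $Z$ vertex and the boxes contain the squares of the mirror Yukawa couplings. Keeping only the dipole can therefore underestimate the cross section by three orders of magnitude.

At this order the dipole also cannot produce the $0.14$ fb quoted in Ref.~[6]. The bound (\ref{gbound}) lies more than a factor of six below that value, even if a single flavor carried the whole proton momentum. Ref.~[6] checked its coupling against the decay rates of Ref.~[7], which Ref.~[8] was unable to reproduce.

The divergence of the $tqZ$ vertex is a property of the model and persists with the complete multiplet. The finiteness of the $Z$ penguins in $K$, $B$ and charged lepton decays follows from the vanishing of the custodial charge and does not extend to the top quark. Eq.~(\ref{div}) also shows that the partner doublet, which decouples from the charged lepton $Z$ penguin [13], shifts the $tqZ$ coupling at order $1/f^2$ however heavy it is.

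The finite constant $\hat g_{tq}$ can be fixed only by an ultraviolet completion or by a measurement. The bound (\ref{floor}) does not need it. Like other LHT flavor predictions, that bound assumes that the completion adds no comparable four-fermion or dipole operators, none of which is required for renormalization here.

Our example serves to compare contributions, and we have not imposed meson mixing constraints on it. We have bounded the hadronic rates without integrating them over fitted parton densities. QCD corrections and the channels with an extra jet from the $tqg$ vertex are not included. The absolute rates remain small, and we make no claim that they are observable.

\bigskip
\noindent{\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item G. Eilam, J. L. Hewett and A. Soni, Phys. Rev. D {\bf 44} (1991) 1473; J. A. Aguilar-Saavedra, Acta Phys. Polon. B {\bf 35} (2004) 2695.
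\item A. Belyaev and N. Kidonakis, arXiv:hep-ph/0102072.
\item W. Liu and H. Sun, arXiv:1906.04884.
\item H. C. Cheng and I. Low, JHEP {\bf 0309} (2003) 051; JHEP {\bf 0408} (2004) 061; I. Low, JHEP {\bf 0410} (2004) 067; J. Hubisz and P. Meade, Phys. Rev. D {\bf 71} (2005) 035016.
\item J. Hubisz, S. J. Lee and G. Paz, JHEP {\bf 0606} (2006) 041; M. Blanke et al., JHEP {\bf 0701} (2007) 066.
\item C. X. Yue, J. Wen, J. Y. Liu and W. Liu, arXiv:0803.1335.
\item H. S. Hou, Phys. Rev. D {\bf 75} (2007) 094010.
\item X. F. Han, L. Wang and J. M. Yang, arXiv:0903.5491.
\item H. D. Yang, C. X. Yue, J. Wen and Y. Z. Wang, Mod. Phys. Lett. A {\bf 24} (2009) 1943; J. Han, B. Li and X. Wang, arXiv:1102.4402.
\item T. Goto, Y. Okada and Y. Yamamoto, Phys. Lett. B {\bf 670} (2009) 378, arXiv:0809.4753.
\item F. del Aguila, J. I. Illana and M. D. Jenkins, arXiv:0811.2891.
\item F. del Aguila et al., arXiv:1705.08827.
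\item F. del Aguila, L. Ametller, J. I. Illana, J. Santiago, P. Talavera and R. Vega-Morales, arXiv:1901.07058.
\item K. Agashe, R. Contino, L. Da Rold and A. Pomarol, Phys. Lett. B {\bf 641} (2006) 62.
\item A. J. Buras, A. Poschenrieder, S. Uhlig and W. A. Bardeen, JHEP {\bf 0611} (2006) 062; B. Grinstein, R. Kelley and P. Uttayarat, arXiv:1011.0682.
\item T. Inami and C. S. Lim, Prog. Theor. Phys. {\bf 65} (1981) 297. The functions $D_0$, $E_0$, $D_0'$, $E_0'$ are normalized as in A. J. Buras, arXiv:hep-ph/9806471.
\item J. I. Illana and J. M. P\'erez-Poyatos, arXiv:2103.17078.
\end{enumerate}

\end{document}
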